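\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\indx}{index}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kc}{\mathfrak{c}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\kq}{\mathfrak{q}}
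\newcommand{\ks}{\mathfrak{s}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\Bigwedge}{{\textstyle\bigwedge}}
\newcommand{\ddt}{\left.\frac{d}{dt}\right|_{t=0}}

\begin{document}

\title{Restricting tempered representations to maximal compact
subgroups via a circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a tempered representation $\pi$ of a connected, linear, real
reductive group $G$ whose centre is compact, and a maximal compact
subgroup $K<G$. Hochs, Song and Yu proved that $\pi|_K$ is, up to a
sign, the equivariant index of a deformed Dirac operator on $G/H$, for
a Cartan subgroup $H$. We give a short proof of their theorem, for all
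standard representations. After linearisation, $G/H$ carries a circle
action that commutes with $K$. Deforming the Dirac operator with this
circle turns it, on each isotypical component, into a bounded
perturbation of a harmonic oscillator. The kernel of the oscillator
yields Blattner's formula, induced to $K$.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $G$ is a connected, linear, real reductive Lie group whose
centre is compact, and $K$ is a maximal compact subgroup of $G$. To a
tempered representation $\pi$ of $G$ one attaches a Cartan subgroup
$H<G$. Hochs, Song and Yu \cite{HSY1} showed that the multiplicities of
the $K$-types of $\pi$ are encoded in the index of a deformed Dirac
operator on $G/H$. The purpose of this paper is to give a simpler proof
of that result, in the same generality.

\subsection{Background and motivation}

According to the orbit method, representations of $G$ should arise by
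quantising coadjoint orbits. For the discrete series, realisations in
kernels of Dirac operators go back to Parthasarathy \cite{Part} and
Atiyah--Schmid \cite{AS}. Paradan \cite{Par03} expressed the
restriction to $K$ of a discrete series representation as an index on
its coadjoint orbit, using Atiyah's theory of transversally elliptic
symbols \cite{Atiyah}. In analytic terms, this is the index of a Dirac
operator with the deformation of Tian--Zhang \cite{TZ}, as defined on
noncompact manifolds by Braverman \cite{Brav}.

The extension to all tempered representations in \cite{HSY1} is the
basis of the geometric formula for multiplicities of $K$-types in
\cite{HSY2}. For regular parameters, Duflo and Vergne \cite{DV} had
derived a formula of that kind from Kirillov's character formula. We
are not aware of an earlier proof of the index realisation itself other
than the one in \cite{HSY1}.

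\subsection{The main result}

The space $G/H$ is a regular coadjoint orbit, so it has a moment map
$\Phi\colon G/H\to\kk^*\cong\kk$. The parameters of $\pi$ determine a
$K$-invariant almost complex structure $J$ and a line bundle $L_\pi$ on
$G/H$. We prove the following, which is Theorem 3.11 in \cite{HSY1}.

\begin{theorem}[Hochs--Song--Yu]\label{thm intro}
For every tempered, or more generally standard, representation $\pi$,
\[
\pi|_K=\pm\indx_K\bigl(\Bigwedge_J T(G/H)\otimes L_\pi,\Phi\bigr).
\]
\end{theorem}

The sign and the other data are specified in Theorem \ref{thm main}.

\subsection{Ingredients of the proof}

Let $MAN$ be the parabolic subgroup from which $\pi$ is induced. As a
$K$-manifold, $G/H$ is a vector bundle with fibre $\ks_M\oplus\kn$,
where $\ks_M$ is the noncompact part of $\km$. The vector field that
deforms the Dirac operator has to rotate $\ks_M$. But the element of
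$\kk$ that does so rotates $\kn$ as well, and removing this second
rotation leads out of the class of operators covered by Braverman's
theory. This is one reason why \cite{HSY1} needs homotopy arguments of
its own.

We avoid the problem by enlarging the group. The space $\ks_M$ is
complex, so the circle $\T$ acts on it by scalars. We let $\T$ act
trivially on $\kn$, and work with $K\times\T$. The proof then has three
steps.
\begin{enumerate}
\item A dilation of the fibres linearises $J$ and $\Phi$ at the same
time, and makes them $\T$-invariant. A straight line then leads to a
deformation that uses $\T$ to rotate $\ks_M$ (Section \ref{sec lin}).
\item We use a metric in which the directions along the base expand
linearly at infinity. On each isotypical component, the deformed Dirac
operator is then a harmonic oscillator on the fibre, with all
frequencies equal to $1$, plus a bounded operator. Its index is read
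off from Gaussians (Section \ref{sec compute}).
\item The answer is Blattner's formula, induced to $K$
(Section \ref{sec piK}).
\end{enumerate}
Beyond structure theory and elementary analysis, we use the existence
and homotopy invariance of Braverman's index, and Blattner's formula.
The Knapp--Zuckerman theorem shows that tempered representations are
standard. All of these are also used in \cite{HSY1}, and no result of
that paper is used here. We do not need excision, the root space
estimates in Section 4 of \cite{HSY1}, the index theorem for fibred
products in its Section 5, or the homotopy of unbounded perturbations
in its Section 6. Nor do we use any result on transversally elliptic
operators.

The plan of linearising and then comparing with Blattner's formula is
that of \cite{Par03} and \cite{HSY1}, and step 3 is essentially their
argument. The Gaussian on $\kn$, and the use of the boundedness of
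derivatives along the base on isotypical components, are from
\cite{HSY1}. On $\ks_M$ we recover a computation of Atiyah
\cite{Atiyah}. Auxiliary torus actions are a familiar device in this
subject \cite{Atiyah,Par01}, as are harmonic oscillator models
\cite{Witten}. What we add is the use of the circle to decouple $\ks_M$
from $\kn$, together with the dilation and the choice of metric.

\subsection*{Notation}

Gothic letters stand for Lie algebras. Let $\theta$ be the Cartan
involution for $K$, and $\kg=\kk\oplus\ks$ the Cartan decomposition.
Subscripts, as in $Z=Z_\kk+Z_\ks$, denote components. Fix an invariant
symmetric form $B$ on $\kg$, extending the Killing form of $[\kg,\kg]$,
such that $(Z,Z'):=-B(Z,\theta Z')$ is an inner product. Then $\ad Z$
is skew-symmetric for $Z\in\kk$ and symmetric for $Z\in\ks$.

For a compact group $C$, the group $\hat R(C)$ consists of all formal
integer combinations of irreducible representations. Induction between
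compact groups is defined on $\hat R$ by Frobenius reciprocity. A graded
representation, such as an exterior algebra, stands for its even part
minus its odd part. The character of weight $\mu$ of a torus is
$\C_\mu$.

\section{Standard representations}\label{sec standard}

We recall the parameters of standard representations from \cite{KZ}. For
the structure theory, see Sections VII.7 and VII.8 of \cite{Knapp}.

Let $\kh=\kt_M\oplus\ka$ be a $\theta$-stable Cartan subalgebra, with
$\kt_M\subset\kk$ and $\ka\subset\ks$, and let $H=Z_G(\kh)$. Let
$P=MAN$ be a corresponding cuspidal parabolic subgroup, so that $\kn$
is the sum of the weight spaces for a positive system $\Sigma^+$ of
roots of $\ka$ in $\kg$. Write $M_0$ and $Z_M$ for the identity
component and the centre of $M$, and put
\[
K_M=K\cap M,\qquad H_M=H\cap M,\qquad T_M=\exp\kt_M,\qquad
\ks_M=\ks\cap\km.
\]
Then $H=H_MA$ and $H_M=T_MZ_M<K_M$. The map
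\begin{equation}\label{eq decomp G}
K\times\ks_M\times\kn\times A\to G,\qquad
(k,X,Y,a)\mapsto k\exp(X)\exp(Y)a,
\end{equation}
is a diffeomorphism.

Choose a positive system $R_M^+$ for $(\km^\C,\kt_M^\C)$. Let $\rho_c$
and $\rho_n$ be the half sums of its compact and its noncompact roots,
and $\rho^M=\rho_c+\rho_n$. Let $\lambda\in i\kt_M^*$ be dominant, with
$\lambda-\rho^M$ integral. Let $\chi_M$ be a character of $Z_M$ that
agrees with $e^{\lambda-\rho^M}$ on $T_M\cap Z_M$. These data define a
character
\[
V:=\C_{\lambda-\rho^M}\boxtimes\chi_M
\]
of $H_M$, and a discrete series or limit of discrete series
representation $\pi_0$ of $M_0$ with parameters $(\lambda,R_M^+)$. (If
$\lambda$ is orthogonal to a compact simple root, then $\pi_0=0$.) A
\emph{standard representation} is one of the form
\begin{equation}\label{eq standard}
\pi=\Ind_P^G\bigl(\Ind_{M_0Z_M}^M(\pi_0\boxtimes\chi_M)\otimes
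e^\nu\otimes1_N\bigr),\qquad \nu\in(\ka^\C)^*.
\end{equation}
By Corollary 8.8 in \cite{KZ}, all tempered representations are
standard.

Set $K':=K\cap M_0$, and let $\cW$ be the Weyl group of $(K',T_M)$. Let
$\cP(\gamma)$ be the number of ways to write $\gamma$ as a nonnegative
integer combination of the noncompact roots in $R_M^+$.

\begin{theorem}[Blattner's formula]\label{thm Blattner}
The irreducible representation of $K'$ with highest weight $\mu$ occurs
in $\pi_0$ with multiplicity
\[
\sum_{\sigma\in\cW}\det(\sigma)\,
\cP\bigl(\sigma(\mu+\rho_c)-\lambda-\rho_n\bigr).
\]
\end{theorem}

This is due to Hecht and Schmid \cite{HS}; see pages 131--132 there for
limits of discrete series. If $\pi_0=0$, then the reflection in a
compact simple root preserves $\lambda$, $\rho_n$ and $\cP$, so the sum
vanishes too.

\section{Deformed Dirac operators on $G/H$}

\subsection{Braverman's index}

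Let a compact, connected Lie group $C$ act on a manifold $\cX$, with an
invariant almost complex structure $J$ and an equivariant Hermitian
line bundle $L$. Choose a complete invariant Riemannian metric for
which $J$ is orthogonal. The graded bundle
$\cS=\Bigwedge_JT\cX\otimes L$ has the Clifford action
$c(v)=v\wedge{}-v^*\lrcorner$, with $c(v)^2=-\|v\|^2$. Choose an even,
invariant, Hermitian connection $\nabla$ on $\cS$ such that
$[\nabla_v,c(v')]=c(\nabla^{T\cX}_vv')$, where $\nabla^{T\cX}$ is the
Levi--Civita connection. Let $D=\sum_jc(e_j)\nabla_{e_j}$ be its Dirac
operator, written in an orthonormal frame.

An equivariant map $\phi\colon\cX\to\kc$ defines a vector field
\[
v^\phi(x)=\ddt\exp(-t\phi(x))x,
\]
and is \emph{taming} if $v^\phi$ has a compact zero set. Let $\cL$
denote the infinitesimal action of $\kc$ on sections of $\cS$. Then
$\nabla_{v^\phi}-\cL_\phi$ is a bundle endomorphism. Put
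\begin{equation}\label{eq h}
h=\|v^\phi\|+\|\nabla^{T\cX}v^\phi\|+\|\nabla_{v^\phi}-\cL_\phi\|
+\|\phi\|+1.
\end{equation}
A smooth invariant function $f\geq0$ is \emph{admissible} if
\[
\frac{f^2\|v^\phi\|^2}{\|df\|\,\|v^\phi\|+fh+1}\to\infty
\]
at infinity in $\cX$.

\begin{theorem}[Braverman]\label{thm Brav}
Let $\phi$ be taming.
\begin{itemize}
\item[(a)] Admissible functions $f$ exist. For each of them, the
$L^2$-kernel of $D-ifc(v^\phi)$ contains every irreducible
representation of $C$ with finite multiplicity. The class of this
graded kernel,
\[
\indx_C(\cS,\phi)\in\hat R(C),
\]
does not depend on $f$, on $\nabla$ or on the metric.
\item[(b)] Let $(J_t,\phi_t)_{t\in[0,1]}$ be a smooth family of
invariant almost complex structures and equivariant maps. If one
compact set contains the zeroes of all $v^{\phi_t}$, then
$\indx_C(\Bigwedge_{J_t}T\cX\otimes L,\phi_t)$ does not depend on $t$.
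\end{itemize}
\end{theorem}

See Lemma 2.7 and Theorems 2.9 and 3.7 in \cite{Brav}. Independence of
the metric and part (b) are the cobordism invariance of Theorem 3.7
there, applied to $\cX\times[0,1]$.

\subsection{A complex structure on $\kg/\kh$}

Let $\kq$ be the orthogonal complement of $\kt_M$ in $\kk$, and
$\kq_M=\kq\cap\km$. The map $Y\mapsto Y_\kk$ is an isomorphism from
$\kn$ onto the orthogonal complement $\kn_\kk$ of $\kk_M$ in $\kk$. So,
as representations of $H_M$,
\begin{equation}\label{eq U}
\kg/\kh\cong U:=\kq\oplus\ks_M\oplus\kn
=\kq_M\oplus\ks_M\oplus\kn_\kk\oplus\kn.
\end{equation}
Define an $H_M$-invariant complex structure $J_0$ on $U$ as follows. On
$\kq_M\oplus\ks_M\cong\km/\kt_M$, it is the one for which the weights
of $T_M$ are the roots in $R_M^+$. On the other two summands,
\[
J_0Y=Y_\kk,\qquad J_0Y_\kk=-Y\qquad(Y\in\kn).
\]
Thus $\kq_M$ and $\ks_M$ are complex subspaces, whose weights are the
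compact and the noncompact positive roots, respectively. Set
\[
d:=\dim_\C\ks_M=\dim(M/K_M)/2.
\]
We give $U$ the inner product $\langle\cdot,\cdot\rangle$ that equals
$(\cdot,\cdot)$ on each of $\kq_M$, $\ks_M$ and $\kn$, makes the four
summands in \eqref{eq U} orthogonal, and is preserved by $J_0$.

\subsection{The main result}

Let $J$ be any $K$-invariant almost complex structure on $G/H$ that
equals $J_0$ at $eH$. The one in \cite{HSY1} is obtained by translating
$J_0$ by the elements $k\exp(X)\exp(Y)$ in \eqref{eq decomp G}. Let
$L_V=G\times_HV$, where $A$ acts trivially on $V$.

Fix $\xi\in\kt_M$ and $\zeta\in\ka$ with $\alpha(\xi)/i>0$ for all
$\alpha\in R_M^+$ and $\beta(\zeta)>0$ for all $\beta\in\Sigma^+$. Then
$\eta:=\xi+\zeta$ is a regular element of $\kh$, and
\begin{equation}\label{eq pos}
([\xi,X],J_0X)>0,\qquad([\zeta,Y],Y)>0
\end{equation}
for all nonzero $X\in\ks_M$ and $Y\in\kn$. Define
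\[
\Phi\colon G/H\to\kk,\qquad\Phi(gH)=(\Ad(g)\eta)_\kk.
\]

\begin{theorem}\label{thm main}
The map $\Phi$ is taming, and for $\pi$ as in \eqref{eq standard},
\[
\pi|_K=(-1)^{\dim(M/K_M)/2}
\indx_K\bigl(\Bigwedge_JT(G/H)\otimes L_V,\Phi\bigr).
\]
\end{theorem}

\begin{remark}
We spell out two conventions. First, $\Phi$ is the moment map of the
coadjoint orbit through $\eta$ when $\kg^*$ is identified with $\kg$
via $-B$. This is the formula for $\Phi$ used in the calculations in
Section 4 of \cite{HSY1}. (Identifying via $(\cdot,\cdot)$ would
replace $\zeta$ by $-\zeta$, which changes the sign of the index for
the principal series of $\SL(2,\R)$.)

Second, in \cite{HSY1} the restriction of $J_0$ to $\kn_\kk\oplus\kn$
is written as $\theta|\ad\zeta|^{-1}\ad\zeta$ on $\theta\kn\oplus\kn$,
after $\theta\kn$ has been identified with $\kn_\kk$ by projection. One
could also view $\theta\kn$ as a subspace of $\kg/\kh$. That gives the
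same index by Theorem \ref{thm Brav}(b), since the complex structures
that send $Y\in\kn$ to $(1+t)Y_\kk-tY$ connect the two choices.
\end{remark}

\section{Linearising, and adding a circle action}\label{sec lin}

In this section we replace the index in Theorem \ref{thm main} by an
index for the group $K\times\T$; see Proposition \ref{prop lin}.

\subsection{The linearised index}

Put $W=\ks_M\oplus\kn$, so that $U=\kq\oplus W$. From now on, $X$ and
$Y$ denote the components of a vector $w=X+Y\in W$. By
\eqref{eq decomp G}, the map $[k,w]\mapsto k\exp(X)\exp(Y)H$ identifies
\[
E:=K\times_{H_M}W
\]
with $G/H$, and the bundle $(K\times W)\times_{H_M}V$ with $L_V$. We
identify $U$ with $T_{[e,w]}E$ via
\[
Z+w'\mapsto\ddt[\exp(tZ),w+tw']\qquad(Z\in\kq,\ w'\in W).
\]
For $w=0$, this is the isomorphism \eqref{eq U}. In this way,
$K$-equivariant maps, vector fields and almost complex structures on
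$E$ become $H_M$-equivariant functions of $w$. In particular, $J(0)=J_0$,
and for equivariant $\phi\colon E\to\kk$,
\begin{equation}\label{eq v}
v^\phi(w)=-\phi(w)_\kq-[\phi(w)_{\kt_M},w].
\end{equation}

Let the unit circle $\T\subset\C$ act on $\ks_M$ by scalar
multiplication with respect to $J_0$, and trivially on $\kq$, $\kn$ and
$V$. This commutes with $H_M$ and $J_0$. So
\[
\tK:=K\times\T
\]
acts on $E$ and $L_V$. Its Lie algebra is $\kk\oplus i\R$. Write
\[
r(w)=(1+\|w\|^2)^{1/2},\qquad\kappa(w)=J_0(Y-X)\in U,
\]
and let $\tau_w\colon U\to T_{[e,w]}E=U$ be multiplication by
$r(w)^{-1}$ on $\kq$ and the identity on $W$. We define a
$\tK$-invariant almost complex structure $J^E$ and a $\tK$-equivariant
map $\psi\colon E\to\kk\oplus i\R$ by
\[
J^E(w)=\tau_wJ_0\tau_w^{-1},\qquad\psi(w)=(-r(w)^{-1}J_0Y,\ i).
\]
Since $J_0Y\in\kq$, formula \eqref{eq v} gives
\begin{equation}\label{eq v psi}
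v^\psi(w)=r(w)^{-1}J_0Y-J_0X=\tau_w\kappa(w).
\end{equation}
So $\psi$ is taming. Put $\cS=\Bigwedge_{J^E}TE\otimes L_V$.

\begin{proposition}\label{prop lin}
The restriction of $\indx_{\tK}(\cS,\psi)$ to $K$ has finite
multiplicities, and equals
$\indx_K(\Bigwedge_JT(G/H)\otimes L_V,\Phi)$.
\end{proposition}

\subsection{The zeroes of $v^\Phi$}

The following fact is well known. Its proof is the convexity argument
of Kempf and Ness \cite{KN}.

\begin{lemma}\label{lem zeroes}
All zeroes of $v^\Phi$ lie in $KH/H$, the zero section of $E$. In
particular, $\Phi$ is taming.
\end{lemma}

\begin{proof}
As $G=K\exp(\ks)$, it is enough to consider a zero of the form
$\exp(Z)H$, with $Z\in\ks$. Put $x(t)=e^{t\ad Z}\eta$ and
$\varphi(t)=(x(t),x(t))$. Then
\[
\varphi'=2([Z,x],x)=4(Z,[x_\kk,x_\ks]),\qquad
\varphi''=4([Z,x],[Z,x])\geq0.
\]
The bracket $[x_\kk,x_\ks]$ vanishes at $t=0$, because $[\xi,\zeta]=0$.
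It also vanishes at $t=1$, because the equivariant map
$gH\mapsto\Ad(g)\eta$ sends $v^\Phi(\exp(Z)H)=0$ to
$-[x(1)_\kk,x(1)]$. Hence $\varphi''=0$ on $[0,1]$, and so
$[Z,\eta]=0$. Since $\eta$ is regular, $Z\in\kh$ and $\exp(Z)H=eH$.
\end{proof}

\subsection{Proof of Proposition \ref{prop lin}}

For $0<t\leq1$, consider the $H_M$-equivariant maps
\[
\Phi_t(w)=\Phi(tw)_{\kt_M}+t^{-1}\Phi(tw)_\kq.
\]
By \eqref{eq v}, $v^{\Phi_t}(w)=t^{-1}v^\Phi(tw)$, and by Lemma
\ref{lem zeroes} this is nonzero for $w\neq0$. Because
$[X,\eta]=[X,\xi]\in\ks$ and $[Y,\eta]\in\kn$, we have
\[
\Phi(w)=\bigl(e^{\ad X}e^{\ad Y}\eta\bigr)_\kk
=\xi-J_0[\eta,Y]+O(\|w\|^2).
\]
So the family $\Phi_t$ extends smoothly to $t=0$, with
\[
\Phi_0(w)=\xi-J_0[\eta,Y],\qquad
v^{\Phi_0}(w)=J_0[\eta,Y]-[\xi,X]-[\xi,Y].
\]
Now $[\xi,Y]\in\kn$ is orthogonal to both $\kappa(w)$ and $Y$. By
\eqref{eq pos}, it follows that
\begin{equation}\label{eq acute}
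\langle v^{\Phi_0}(w),\kappa(w)\rangle=([\zeta,Y],Y)+([\xi,X],J_0X)>0
\qquad(w\neq0).
\end{equation}
Thus Theorem \ref{thm Brav}(b) applies to the family
$(J(tw),\Phi_t(w))$, and gives
\[
\indx_K\bigl(\Bigwedge_JT(G/H)\otimes L_V,\Phi\bigr)
=\indx_K\bigl(\Bigwedge_{J_0}TE\otimes L_V,\Phi_0\bigr).
\]

The constant structure $J_0$ is $\T$-invariant, and so is $\Phi_0$,
which does not depend on $X$. We may therefore compute the right hand
side with a metric, connection and admissible function that are
$\tK$-invariant. The same operator then defines
$\indx_{\tK}(\Bigwedge_{J_0}TE\otimes L_V,\Phi_0)$, and its kernel has
finite $K$-multiplicities. So this $\tK$-index restricts to the
$K$-index.

Finally, \eqref{eq v psi} gives
$\langle v^\psi(w),\kappa(w)\rangle=r^{-1}\|Y\|^2+\|X\|^2$. Together
with \eqref{eq acute}, this shows that the vector fields of the maps
$(1-t)\Phi_0+t\psi$ have no zeroes off the zero section. Theorem
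\ref{thm Brav}(b), for the group $\tK$ and the family
$\bigl(J^E(tw),(1-t)\Phi_0(w)+t\psi(w)\bigr)$, now yields
\[
\indx_{\tK}\bigl(\Bigwedge_{J_0}TE\otimes L_V,\Phi_0\bigr)
=\indx_{\tK}(\cS,\psi).
\]
\hfill$\square$

\section{Computing the index on $E$}\label{sec compute}

For $j\geq0$, consider the virtual representation
\[
F_j:=\Sym^j(\ks_M)\otimes\Bigwedge^d\ks_M\otimes\Bigwedge\kq_M\otimes V
\]
of $H_M$. All powers are complex, and the signs come from
$\Bigwedge\kq_M$ only.

\begin{proposition}\label{prop index}
In $\hat R(K\times\T)$,
\[
\indx_{\tK}(\cS,\psi)=(-1)^d\sum_{j\geq0}
\Ind_{H_M}^K(F_j)\otimes\C_{j+d}.
\]
\end{proposition}

\subsection{A harmonic oscillator}

Let $S=\Bigwedge_{J_0}U\otimes V$, and let $\{w_j\}$ be an orthonormal
basis of $W$. The operator
\[
Q=\sum_jc(w_j)\partial_{w_j}-ic(\kappa(w))
\]
on $L^2(W,S)$ is odd and commutes with $H_M\times\T$. It is symmetric,
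of first order, and has constant leading coefficients. Hence it is
essentially self-adjoint on $C_c^\infty(W,S)$ (Proposition 10.2.11 in
\cite{HR}), and we write $Q$ for its closure too. Let
$\cH_m\subset L^2(W,S)$ be the subspace on which $\T$ acts with weight
$m\in\Z$.

\begin{lemma}\label{lem osc}
On $\cH_m$, the operator $Q$ has compact resolvent. Its graded kernel
there is $(-1)^dF_{m-d}$ if $m\geq d$, and zero otherwise.
\end{lemma}

\begin{proof}
Since $\|\kappa(w)\|=\|w\|$, and the component of $\kappa(w)$ in $W$ is
$-J_0X$,
\[
Q^2=-\sum_j\partial_{w_j}^2+\|w\|^2-2i\partial_{J_0X}
-i\sum_jc(w_j)c(\kappa(w_j)).
\]
The last term is a constant matrix. The generator $i$ of $\T$ acts on
$L^2(W,S)$ as a constant matrix minus $\partial_{J_0X}$, so
$\partial_{J_0X}$ is bounded on $\cH_m$. Hence the graph norm of $Q$ on
$\cH_m$ dominates the $L^2$-norms of $\partial_{w_j}u$ and $\|w\|u$. By
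Rellich's lemma, the resolvent is compact.

Split $W$ orthogonally into real lines $\ell\subset\kn$ and complex
lines $\ell\subset\ks_M$. On each, choose a unit vector $e_\ell$, with
corresponding coordinate $y\in\R$ or $z\in\C$. Let $\epsilon_\ell$ be
exterior multiplication by $e_\ell$, and $\iota_\ell$ its adjoint.
Using $c(be_\ell)=b\epsilon_\ell-\bar b\iota_\ell$ for $b\in\C$, we
find $Q=\sum_\ell Q_\ell$, where
\[
Q_\ell=\begin{cases}
\epsilon_\ell(\partial_y+y)-\iota_\ell(\partial_y-y)
&\text{if }\ell\subset\kn,\\
\epsilon_\ell(2\partial_{\bar z}-z)-\iota_\ell(2\partial_z+\bar z)
&\text{if }\ell\subset\ks_M.
\end{cases}
\]
The $Q_\ell$ are symmetric and anticommute. So
$\|Qu\|^2=\sum_\ell\|Q_\ell u\|^2$ for $u\in C_c^\infty(W,S)$, and
hence on the domain of $Q$. Thus $\ker Q$ consists of the common
$L^2$-solutions of the equations $Q_\ell u=0$.

Write such a solution as $u=u_0+\epsilon_\ell u_1$, with
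$\iota_\ell u_0=\iota_\ell u_1=0$. If $\ell\subset\kn$, then as
functions of $y$, $u_0$ and $u_1$ are proportional to $e^{-y^2/2}$ and
$e^{y^2/2}$, respectively. So $u_1=0$. If $\ell\subset\ks_M$, then
$e^{-|z|^2/2}u_0$ is holomorphic in $z$ and square integrable, so
$u_0=0$, while $e^{|z|^2/2}u_1$ is antiholomorphic in $z$. Therefore
$\ker Q$ consists of the square integrable functions
\[
u(w)=e^{-\|w\|^2/2}p(X),\qquad
p\colon\ks_M\to\Bigwedge^d\ks_M\otimes\Bigwedge\kq_M\otimes V
\text{ antiholomorphic}.
\]
Such a function lies in $\cH_m$ precisely if $p$ is a homogeneous
polynomial of degree $m-d$. The Hermitian inner product identifies the
antiholomorphic polynomials of degree $j$ on $\ks_M$ with
$\Sym^j(\ks_M)$, equivariantly for $H_M$. The factor $\Bigwedge^d\ks_M$
shifts the grading by $d$.
\end{proof}

\subsection{The deformed Dirac operator on $E$}

We use the maps $\tau_w$ to identify $TE$ with
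$(K\times W)\times_{H_M}U$, and give $E$ the Riemannian metric induced
by $\langle\cdot,\cdot\rangle$. This metric is $\tK$-invariant, and it
is complete because $r$ is proper and has bounded gradient. Now
$\cS=(K\times W)\times_{H_M}S$, so sections of $TE$ and $\cS$ are
$H_M$-equivariant functions on $K\times W$. By \eqref{eq v psi},
$v^\psi$ is the function $\kappa(w)$.

The Riemannian density is $r^{\dim\kq}$ times the density induced by
$dk\,dw$. So multiplication by $r^{\dim\kq/2}$ identifies
\begin{equation}\label{eq L2}
L^2(\cS)\cong\bigl(L^2(K)\otimes L^2(W,S)\bigr)^{H_M}.
\end{equation}
Let $R_Z$ be the left invariant vector field on $K$ defined by
$Z\in\kk$, and let $\{Z_j\}$ be an orthonormal basis of
$\kq\subset U$.

\begin{lemma}\label{lem Dirac}
There is a $\tK$-invariant Clifford connection $\nabla$ on $\cS$ for
which the function $f=1$ is admissible for $\psi$, and for which, under
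\eqref{eq L2},
\begin{equation}\label{eq D}
D-ic(v^\psi)=1\otimes Q+r^{-1}\sum_jc(Z_j)R_{Z_j}+\Theta,
\end{equation}
with $\Theta$ a bounded bundle endomorphism.
\end{lemma}

\begin{proof}
For $u=Z+w'\in\kq\oplus W$, consider the vector field
$\tilde u=r^{-1}R_Z+\partial_{w'}$ on $K\times W$. It projects to the
tangent vector of $E$ represented by $u$. These vector fields span the
horizontal spaces of a $\tK$-invariant connection on the principal
$H_M$-bundle $K\times W\to E$. The associated connections
$\nabla^0_us=\tilde us$ on $TE$ and $\cS$ preserve the metrics, the
grading and the Clifford action.

The torsion of $\nabla^0$ on $TE$, evaluated on $u$ and $u'$, is minus
the projection of $[\tilde u,\tilde u']$. The only nonzero brackets are
\[
[r^{-1}R_Z,r^{-1}R_{Z'}]=r^{-2}R_{[Z,Z']},\qquad
[\partial_{w'},r^{-1}R_Z]=-r^{-2}(\partial_{w'}r)R_Z.
\]
The projection of $R_Z$ has length $r\|Z\|$ for $Z\in\kq$, and length
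$\|[Z,w]\|$ for $Z\in\kt_M$. So the torsion is bounded. (This is the
purpose of the factor $r$. Without it, the torsion would in general
grow linearly.) By Koszul's formula, $\nabla^{TE}=\nabla^0+\Gamma$ for
a bounded invariant one-form $\Gamma$ with values in the skew-symmetric
endomorphisms of $TE$. In an orthonormal frame, set
\[
\nabla=\nabla^0+\frac14\sum_{j,l}\langle\Gamma e_j,e_l\rangle
c(e_j)c(e_l).
\]
This is an even, invariant, Hermitian Clifford connection, and
$\nabla-\nabla^0$ is bounded. Hence $D$ equals
$\sum_jc(w_j)\partial_{w_j}+r^{-1}\sum_jc(Z_j)R_{Z_j}$ plus a bounded
endomorphism. Conjugation by $r^{\dim\kq/2}$ adds a constant multiple
of $r^{-1}c(dr)$, which is also bounded. This proves \eqref{eq D}.

As for admissibility, $\psi$ is bounded, $\|v^\psi\|=\|w\|$, and
$\nabla^0_{Z+w'}v^\psi=\kappa(w')$ is bounded. At $(e,w)$, we have
\[
\nabla^0_{v^\psi}=r^{-1}R_{J_0Y}-\partial_{J_0X},
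\]
and $\cL_\psi$ is the same operator plus the constant matrix by which
the generator of $\T$ acts on $S$. Passing from $\nabla^0$ to
$\nabla^{TE}$ and $\nabla$ adds terms that are $O(\|v^\psi\|)$. So the
function \eqref{eq h} is $O(r)$, and
$\|v^\psi\|^2/(h+1)\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop index}}

By Lemma \ref{lem Dirac}, the index is the graded $L^2$-kernel of
\eqref{eq D}. Fix an irreducible representation $\delta$ of $K$, and
$m\in\Z$. The isotypical component of type $\delta\otimes\C_m$ in
\eqref{eq L2} is
\[
\cH_{\delta,m}=\bigl(L^2(K)_\delta\otimes\cH_m\bigr)^{H_M},
\]
where $L^2(K)_\delta$ is the finite-dimensional $\delta$-isotypical
subspace of $L^2(K)$. The operators $R_{Z_j}$ preserve $L^2(K)_\delta$.
So on $\cH_{\delta,m}$, the operator \eqref{eq D} is the sum of
$1\otimes Q$ and a bounded, odd, symmetric operator. In particular, it
is self-adjoint on the domain of $1\otimes Q$, and its kernel there is
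its full $L^2$-kernel in $\cH_{\delta,m}$.

By Lemma \ref{lem osc}, $1\otimes Q$ has compact resolvent on
$\cH_{\delta,m}$. A bounded operator is therefore compact as a map from
the domain of $1\otimes Q$, with the graph norm, to $\cH_{\delta,m}$.
Adding it does not change the Fredholm index from even to odd sections.
That index is $\dim\delta$ times the multiplicity of $\delta$ in the
graded kernel. So this multiplicity is the same for \eqref{eq D} as for
$1\otimes Q$. By Lemma \ref{lem osc}, the graded kernel of $1\otimes Q$
in weight $m$ is zero if $m<d$, and otherwise equals
\[
(-1)^d\bigl(L^2(K)\otimes F_{m-d}\bigr)^{H_M}
=(-1)^d\Ind_{H_M}^K(F_{m-d}).
\]
\hfill$\square$

\begin{example}
Let $G=\SL(2,\R)$ and $K=\SO(2)$. For a holomorphic discrete series
representation, or its limit, with parameter $n\geq0$, we have $H_M=K$,
$\kq_M=0$, $\ks_M=\C_2$ and $V=\C_{n-1}$. So the $K$-index is
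$-\sum_{j\geq0}\C_{n+1+2j}$. For the principal series,
$\ks_M=\kq_M=0$, only $F_0=\chi_M$ contributes, and the $K$-index is
$\Ind_{\{\pm I\}}^K\chi_M$.
\end{example}

\section{Comparing with $\pi|_K$}\label{sec piK}

Set $F=\sum_{j\geq0}F_j$. This is a well-defined element of
$\hat R(H_M)$, because $\alpha(\xi)/i>0$ for all weights $\alpha$ of
$\ks_M$. The following form of Blattner's formula is taken from
\cite{Par03} and Section 7 of \cite{HSY1}. We include a proof.

\begin{proposition}\label{prop piK}
For $\pi$ as in \eqref{eq standard}, $\pi|_K=\Ind_{H_M}^K(F)$.
\end{proposition}

\subsection{Inducing Blattner's formula}

\begin{proof}[Proof of Proposition \ref{prop piK}]
Let $\delta$ be the irreducible representation of $K'$ with highest
weight $\mu$. The character of $\Bigwedge\kq_M$ is the product of the
factors $1-e^\alpha$ over the compact roots $\alpha\in R_M^+$. By
Weyl's character formula, $\delta^*\otimes\Bigwedge\kq_M$ therefore has
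$T_M$-character
\[
\sum_{\sigma\in\cW}\det(\sigma)\,e^{\rho_c-\sigma(\mu+\rho_c)}.
\]
The line $\Bigwedge^d\ks_M\otimes V$ has weight
$\lambda+\rho_n-\rho_c$, and a weight $\gamma$ occurs $\cP(\gamma)$
times in $\Sym(\ks_M)$. So the virtual dimension of
$(\delta^*\otimes F)^{T_M}$ is the sum in Theorem \ref{thm Blattner}.
By Frobenius reciprocity,
\[
\pi_0|_{K'}=\Ind_{T_M}^{K'}(F|_{T_M}).
\]

The group $Z_M$ acts trivially on $\km$, so it acts on $F$ by $\chi_M$.
Also, $K'H_M=K'Z_M$, and $K'\cap H_M=T_M$ because the maximal torus
$T_M$ is its own centraliser in the connected group $K'$. Hence
$\Ind_{H_M}^{K'Z_M}(F)$ restricts to $\pi_0|_{K'}$ on $K'$, while $Z_M$
acts on it by $\chi_M$. That is,
\[
(\pi_0\boxtimes\chi_M)|_{K'Z_M}=\Ind_{H_M}^{K'Z_M}(F).
\]
Finally, $G=KP$ with $K\cap P=K_M$, and $M=K_MM_0$ with
$K_M\cap M_0Z_M=K'Z_M$. Restricting \eqref{eq standard} to $K$ thus
gives
\[
\pi|_K=\Ind_{K_M}^K\Ind_{K'Z_M}^{K_M}
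\bigl((\pi_0\boxtimes\chi_M)|_{K'Z_M}\bigr)=\Ind_{H_M}^K(F).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}

The map $\Phi$ is taming by Lemma \ref{lem zeroes}. Propositions
\ref{prop lin}, \ref{prop index} and \ref{prop piK}, in that order,
give
\[
\indx_K\bigl(\Bigwedge_JT(G/H)\otimes L_V,\Phi\bigr)
=\indx_{\tK}(\cS,\psi)|_K=(-1)^d\Ind_{H_M}^K(F)=(-1)^d\,\pi|_K,
\]
and $d=\dim(M/K_M)/2$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Atiyah} M.~F. Atiyah, \emph{Elliptic operators and compact
groups}, Lecture Notes in Math. 401, Springer, 1974.

\bibitem{AS} M.~F. Atiyah and W. Schmid, A geometric construction of
the discrete series for semisimple Lie groups, \emph{Invent. Math.} 42
(1977), 1--62.

\bibitem{Brav} M. Braverman, Index theorem for equivariant Dirac
operators on noncompact manifolds, \emph{$K$-Theory} 27 (2002),
61--101.

\bibitem{DV} M. Duflo and M. Vergne, Kirillov's formula and
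Guillemin--Sternberg conjecture, \emph{C. R. Math. Acad. Sci. Paris}
349 (2011), 1213--1217.

\bibitem{HS} H. Hecht and W. Schmid, A proof of Blattner's conjecture,
\emph{Invent. Math.} 31 (1975), 129--154.

\bibitem{HR} N. Higson and J. Roe, \emph{Analytic $K$-homology}, Oxford
University Press, 2000.

\bibitem{HSY1} P. Hochs, Y. Song and S. Yu, A geometric realisation of
tempered representations restricted to maximal compact subgroups,
\emph{Math. Ann.} 378 (2020), 97--152. Numbering refers to
arXiv:1705.02088.

\bibitem{HSY2} P. Hochs, Y. Song and S. Yu, A geometric formula for
multiplicities of $K$-types of tempered representations,
arXiv:1805.02297.

\bibitem{KN} G. Kempf and L. Ness, The length of vectors in
representation spaces, in \emph{Algebraic geometry (Copenhagen, 1978)},
Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{Knapp} A.~W. Knapp, \emph{Lie groups beyond an introduction},
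second edition, Birkh\"auser, 2002.

\bibitem{KZ} A.~W. Knapp and G.~J. Zuckerman, Classification of
irreducible tempered representations of semisimple groups, \emph{Ann.
of Math.} 116 (1982), 389--455.

\bibitem{Par01} P.-\'E. Paradan, Localization of the Riemann--Roch
character, \emph{J. Funct. Anal.} 187 (2001), 442--509.

\bibitem{Par03} P.-\'E. Paradan, $\mathrm{Spin}^c$-quantization and the
$K$-multiplicities of the discrete series, \emph{Ann. Sci. \'Ecole
Norm. Sup.} 36 (2003), 805--845.

\bibitem{Part} R. Parthasarathy, Dirac operator and the discrete
series, \emph{Ann. of Math.} 96 (1972), 1--30.

\bibitem{TZ} Y. Tian and W. Zhang, An analytic proof of the geometric
quantization conjecture of Guillemin--Sternberg, \emph{Invent. Math.}
132 (1998), 229--259.

\bibitem{Witten} E. Witten, Supersymmetry and Morse theory, \emph{J.
Differential Geom.} 17 (1982), 661--692.

\end{thebibliography}

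\end{document}
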